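# Multiple SLEs in the dilute and dense phases: a Pfaffian identity and a conformally invariant domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each loop weight $n\in(0,2]$ corresponds to a dilute parameter $\kappa$ and a dense parameter $\hat\kappa$, with $1/\kappa+1/\hat\kappa=1/2$. We first prove that the pure partition functions of multiple $\mathrm{SLE}_\kappa$ and multiple $\mathrm{SLE}_{\hat\kappa}$, paired through the meander matrix, give the free fermion Pfaffian for every $n$.

Second, we glue a dilute multiple SLE to a dense one along a grid of boundary points, with weight $n$ per closed loop. As the grid is refined, the number of curves tends to infinity. We prove that all connection probabilities converge to positive, conformally invariant limits, given by an explicit series. This yields crossing formulas for an interface between two phases whose central charges differ when $n<2$. The interface is a probabilistic counterpart of Gaiotto's renormalization group domain wall. The probability that $2L$ curves pass through a window of size $\varepsilon$ in it has order $\varepsilon^{2L^2}$ for all $n$.

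## 1. Introduction

The loop $O(n)$ model is expected to have two critical phases, dilute and dense, both described by Schramm–Loewner evolutions. Feng, Liu, Peltola and Wu [FLPW] express the conjectural connection probabilities of either phase through pure partition functions and the meander matrix. They note in [FLPW, Remark 1.14] that the symmetry between the two phases is far less understood than the duality $\kappa\leftrightarrow16/\kappa$.

In physics, the two phases are the ends of a renormalization group flow. A domain containing both should therefore carry a conformally invariant interface. Gaiotto [Gai12] proposed an algebraic description of this interface for consecutive unitary minimal models. We know of no earlier construction of it in SLE theory, and of no crossing formula through it.

We first turn the symmetry into an exact identity (Theorem 1.1). We then use the mechanism behind the identity to glue the two phases and take a scaling limit (Theorem 1.3, the main result). Finally, we compute crossing exponents (Theorem 1.4).

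### 1.1 Loop $O(n)$ models and pure partition functions

Fix $n\in(0,2]$. Let $\kappa\in(8/3,4]$ and $\hat\kappa\in[4,8)$ be the solutions of $n=-2\cos(4\pi/\kappa)$. Write $k=4/\kappa$ and $h=(6-\kappa)/2\kappa$, and let hats denote the dense quantities. Then
$$k+\hat k=2,\qquad h+\hat h=\tfrac12. \tag{1.1}$$

Let $\mathrm{LP}_M$ be the set of planar link patterns on $2M$ points. Let $\ell(\alpha,\beta)$ be the number of loops formed by gluing $\alpha$ to $\beta$. The *meander matrix* is $(n^{\ell(\alpha,\beta)})$.

The pure partition functions $\mathcal Z_\alpha$, $\alpha\in\mathrm{LP}_M$, are functions on $\mathfrak X_{2M}=\{x_1<\dots<x_{2M}\}$, with $\mathcal Z_\emptyset=1$. They are Möbius covariant with weight $h$ at each point, and they satisfy
$$\Big[\frac\kappa2\partial_j^2+\sum_{i\ne j}\Big(\frac{2\partial_i}{x_i-x_j}-\frac{2h}{(x_i-x_j)^2}\Big)\Big]\mathcal Z_\alpha=0\quad\text{for all }j, \tag{PDE}$$
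$$\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\mathcal Z_\alpha=\begin{cases}\mathcal Z_{\alpha/\{j,j+1\}},&\{j,j+1\}\in\alpha,\\0,&\text{otherwise.}\end{cases} \tag{ASY}$$

We use three results from [FLPW], which builds on [FK15, KP16, PW19] among others. They hold for all $\kappa\in(0,8)$.

* **(F1)** [Theorem 1.10] The functions $\mathcal Z_\alpha$ exist, are positive, and are continuous in $\kappa$.
* **(F2)** [Definition 1.4, Proposition 1.11] For $2k\notin\mathbb Z$,
$$\sum_\alpha n^{\ell(\alpha,\beta)}\mathcal Z_\alpha(x)=\mathcal F_\beta(x):=\Big(\frac{n\,\Gamma(2-2k)}{4\sin^2(\pi k)\Gamma(1-k)^2}\Big)^{M}\oint\!\cdots\!\oint\prod_{a<b}(w_b-w_a)^{kq_aq_b/2}\,du_1\cdots du_M .$$
Here the $w_a$ are the points $x_i$, with $q_a=1$, and the variables $u_r$, with $q_a=-2$. The contours are disjoint Pochhammer contours along the links of $\beta$. The integrand is positive when each $u_r$ is just to the right of the left endpoint of its link.
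* **(F3)** [Theorem 3.2] There is a unique global multiple $\mathrm{SLE}_\kappa$ with link pattern $\alpha$. Each of its curves is the Loewner chain associated to $\mathcal Z_\alpha$.

Suppose the marked points are joined outside the domain by a link pattern $\sigma$. Conjecture 1.2 of [FLPW] predicts that, in either phase, the interior link pattern has the limiting law
$$\mathbb P_\sigma[\alpha]\propto n^{\ell(\alpha,\sigma)}\mathcal Z_\alpha . \tag{1.2}$$
For conformal loop ensembles with four marked points, this is a theorem of Miller and Werner [MW18].

### 1.2 Relation between the dilute and dense partition functions

Write $\mathrm{Pf}(x)$ for the Pfaffian of the skew-symmetric matrix with entries $1/(x_j-x_i)$, $i\ne j$.

**Theorem 1.1.** *For all $n\in(0,2]$, $N\ge1$ and $x\in\mathfrak X_{2N}$,*
$$\sum_{\alpha,\beta\in\mathrm{LP}_N}n^{\ell(\alpha,\beta)}\,\mathcal Z_\alpha(x)\,\hat{\mathcal Z}_\beta(x)=n^N\,\mathrm{Pf}(x).$$

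At $n=1$ the sum factorizes, and the identity is the product of the known formulas $\sum_\alpha\mathcal Z^{(3)}_\alpha=\mathrm{Pf}$ and $\sum_\beta\mathcal Z^{(6)}_\beta=1$. The theorem also shows that $\mathrm{Pf}(x)>0$ on $\mathfrak X_{2N}$.

### 1.3 Gluing the two phases

Let $J=[-1,1]$.

**Definition 1.2.** A *welded polygon* is a tuple $\Omega=(g,\hat g,y,\hat y)$. The maps $g,\hat g$ are real-analytic near $J$, with positive derivatives. The marked points $y\in\mathfrak X_{2p}$ and $\hat y\in\mathfrak X_{2\hat p}$ lie to the left of $g(J)$ and $\hat g(J)$, respectively.

The tuple describes a dilute upper half-plane joined to a dense lower half-plane by identifying $g(x)$ with $\hat g(x)$ for $x\in J$. We call this arc the *wall*. For example, $g=\hat g=\mathrm{id}$ describes, after uniformization, any Jordan domain cut along a line of symmetry. The marked points need not be symmetric. We say that welded polygons converge if the marked points converge and the maps converge uniformly in a fixed complex neighborhood of $J$.

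Let $X\subset J$ consist of $2N$ *crossing points*. Let $\alpha$ be a link pattern on $(y,g(X))$ and $\beta$ a link pattern on $(\hat y,\hat g(X))$. Gluing them along $X$ produces $\ell(\alpha,\beta)$ loops and a link pattern $\gamma=\alpha\circ\beta$ on the marked points. Given an exterior link pattern $\sigma$, we sample $(\alpha,\beta)$ with probability proportional to
$$n^{\ell(\alpha,\beta)+\ell(\alpha\circ\beta,\sigma)}\,\mathcal Z_\alpha(y,g(X))\,\hat{\mathcal Z}_\beta(\hat y,\hat g(X)).$$
We then sample the two global multiple SLEs independently, and call the resulting law $\mathbb P^X_\sigma$. Given the link pattern on one side, the other side obeys (1.2).

For $x\in\mathfrak X_{2m}\cap J^{2m}$, set
$$\Phi^\gamma_m(x)=n^{-m}\prod_j g'(x_j)^h\hat g'(x_j)^{\hat h}\sum_{\alpha\circ\beta=\gamma}n^{\ell(\alpha,\beta)}\mathcal Z_\alpha(y,g(x))\hat{\mathcal Z}_\beta(\hat y,\hat g(x)),\qquad W^X_\gamma=\frac{\Phi_N^\gamma(X)}{\mathrm{Pf}(X)}. \tag{1.3}$$
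Thus $\mathbb P^X_\sigma[\gamma]\propto n^{\ell(\gamma,\sigma)}W^X_\gamma$. Define functions $\omega^\gamma_m$ recursively by
$$\Phi^\gamma_m(x)=\sum_{S}\operatorname{sgn}(S)\,\omega^\gamma_{|S|/2}(x_S)\,\mathrm{Pf}(x_{S^c}). \tag{1.4}$$
Here $S$ runs over the even subsets of $\{1,\dots,2m\}$, and $\operatorname{sgn}(S)$ is the sign of the shuffle $(S,S^c)$.

We will show that $\omega^\gamma_m$ is antisymmetric and holomorphic near $J^{2m}$. Normalize the Chebyshev polynomials by $T_0=1$ and $T_r(\cos\theta)=2\cos r\theta$ for $r\ge1$. For $D=\{r_1<\dots<r_{2m}\}\subset\mathbb Z_{\ge0}$, let $\omega^\gamma[D]$ be the coefficient of $\prod_aT_{r_a}(x_a)$ in $\omega^\gamma_m$.

A sequence of sets of even size is a sequence of *regular grids* if it has the form
$$X=\psi\big([0,1]\cap(a_\delta+\delta\mathbb Z)\big),\qquad\delta\to0.$$
Here $\psi:[0,1]\to J$ is a fixed increasing homeomorphism, smooth with $\psi'>0$ on $(0,1)$. Equally spaced points are an example.

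**Theorem 1.3.** *Let $n\in(0,2]$, and let $\Omega$ be a welded polygon with $p,\hat p\ge1$. The following hold along every sequence of regular grids.*

1. *For every link pattern $\gamma$,*
$$W^X_\gamma\longrightarrow W_\gamma(\Omega):=\sum_D\omega^\gamma[D]\in(0,\infty). \tag{1.5}$$
*The series converges absolutely. It runs over all finite disjoint unions $D$ of pairs $\{r,r+1\}\subset\mathbb Z_{\geq 0}$, including $D=\emptyset$. Consequently,*
$$\mathbb P^X_\sigma[\gamma]\longrightarrow\frac{n^{\ell(\gamma,\sigma)}W_\gamma(\Omega)}{\mathcal W_\sigma(\Omega)},\qquad \mathcal W_\sigma:=\sum_{\gamma'}n^{\ell(\gamma',\sigma)}W_{\gamma'}. \tag{1.6}$$
2. *The limit (1.6) is conformally invariant. It is unchanged when either half-plane is mapped by a Möbius map preserving the order of its points. It is also unchanged when $(g,\hat g)$ is replaced by $(g\circ\lambda,\hat g\circ\lambda)$, for an increasing real-analytic diffeomorphism $\lambda$ of $J$.*
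3. *Let $V\subset\overline{\mathbb H}$ be a compact hull that contains a neighborhood of $y_i$ and avoids $g(J)$ and the other marked points. The curve from $y_i$, stopped at its exit time $\tau$ from $V$, converges in total variation. With respect to chordal $\mathrm{SLE}_\kappa$ from $y_i$ to $\infty$, with Loewner maps $\varphi_t$, the limit has density*
$$\prod_{j\ne i}\varphi_\tau'(y_j)^h\;\frac{\mathcal W_\sigma(\Omega_\tau)}{\mathcal W_\sigma(\Omega)},\qquad \Omega_\tau=(\varphi_\tau\circ g,\hat g,\varphi_\tau(y),\hat y).$$
*Here $\varphi_\tau(y_i)$ means the driving value. The same holds on the dense side, with $\hat\kappa$ and $\hat h$.*

Some regularity of the grid is needed: by (ASY), crossing points that come in sufficiently close pairs leave the two sides decoupled. For $n=1$, formula (1.6) is a crossing formula for a polygon with Ising curves ($\kappa=3$) on one side and percolation curves ($\hat\kappa=6$) on the other.

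### 1.4 Asymptotics, exact formulas, and CFT interpretation

Let $\Omega^\varepsilon=(\varepsilon\,\mathrm{id},\varepsilon\,\mathrm{id},y,\hat y)$, with fixed negative marked points. Here the two half-planes communicate through the window $[-\varepsilon,\varepsilon]$. With the branch $\sqrt{z^2-1}\sim z$ on $\mathbb C\setminus J$, set
$$G(z,w)=\frac{zw-1}{(w-z)\sqrt{z^2-1}\sqrt{w^2-1}} .$$

**Theorem 1.4.** *Let $n\in(0,2]$.*

1. *If exactly $2L$ links of $\gamma$ join the two sides, then $W_\gamma(\Omega^\varepsilon)\sim c_\gamma(y,\hat y)\,\varepsilon^{2L^2}$ as $\varepsilon\to0$, with $c_\gamma(y,\hat y)>0$.*
2. *Let $p=\hat p=1$ and $\hat y=y$, and let $\sigma$ join the two points on each side. The limiting probability (1.6) that the curves connect the two sides of $\Omega^\varepsilon$ is asymptotic to*
$$\frac{3(6-\kappa)(\kappa-3)}{(8-\kappa)(3\kappa-8)(n^2-1)}\Big(\frac1{y_1}-\frac1{y_2}\Big)^2\varepsilon^2 .$$
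*At $n=1$, the prefactor is understood as its limit $27\sqrt3/(40\pi)$.*
3. *If $g=\hat g=\mathrm{id}$, $\hat y=y$, and $\sigma$ joins each $y_i$ to $\hat y_i$, then $\mathcal W_\sigma=n^p\,\mathrm{Pf}\big(G(y_i,y_j)\big)$.*

At $n=2$ the two phases coincide. The prefactor in Item 2 is then $1/8$, which is also what (1.2) gives for $\mathrm{SLE}_4$ in the glued domain.

The free fermion behind Theorem 1.1 is known in conformal field theory. The product of two consecutive minimal models extends to an $N=1$ superconformal algebra times a free fermion, and the fermion is the product of two level-two degenerate fields [CPSS90]. See [BBFLT13] for generic central charge. Gaiotto's wall [Gai12] is built from the automorphism that changes the sign of this fermion; see [Che26] for recent non-unitary examples. In our model the sign change emerges in the limit, as $G$ has opposite boundary values on the two sides of $J$. The proofs use none of these works.

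**Remark 1.5.** We do not prove any lattice convergence. In particular, the identification of (1.6) with the limit of a lattice model having two edge weights remains conjectural. The connectivity in (1.6) involves the whole curves, including all their crossings of the wall. Convergence of the curves themselves is proved only before they reach the wall.

**Outline of this article.** Section 2 studies pure partition functions at complex points. Section 3 proves that $\omega_m^\gamma$ is holomorphic and of size at most $e^{O(m\log m)}$. Antisymmetry then makes its Chebyshev coefficients as small as $e^{-cm^2}$, which lets us send the number of curves to infinity. What remains is a problem about the Pfaffian alone, solved in Section 4. Section 5 completes the proofs. Appendix A bounds the inverse meander matrix.

## 2. Pure partition functions at complex points

In this section $k\in(1/2,3/2)$ is arbitrary and $n=-2\cos\pi k$, so the results apply to both phases.

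### 2.1 Holomorphic extension

**Lemma 2.1.** *Each $\mathcal Z_\alpha$ extends to a holomorphic function of $(z,k)$. Here $z$ ranges over the universal cover of the space of $2M$ distinct complex points, and $1/2<\operatorname{Re}k<3/2$.*

*Proof.* The integrals in (F2) extend in $z$ by moving the contours, and they are entire in $k$. Multiply the vector $(\mathcal F_\beta)$ by the inverse meander matrix. By Lemma A.1, the result is meromorphic in $k$, with finitely many poles in the strip, all at rational points. For $z\in\mathfrak X_{2M}$ it equals $(\mathcal Z_\alpha)$ at all other real $k$, so by (F1) it has no poles. The coefficients of the principal parts are holomorphic in $z$ and vanish on $\mathfrak X_{2M}$. Hence they vanish identically. ∎

### 2.2 Frobenius decomposition

Write $\mathcal Z=\sum_\alpha\mathcal Z_\alpha\,\alpha$. The Temperley–Lieb operator $e_j$ sends $\alpha$ to $n\alpha$ if $\{j,j+1\}\in\alpha$. Otherwise it links $j$ to $j+1$ and links their former partners to each other. It is self-adjoint for the bilinear form $\langle\alpha,\beta\rangle=n^{\ell(\alpha,\beta)}$.

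Frobenius expansions for (PDE) appear in [FK15] and [FLPW, Section 6]. We need the following form.

**Lemma 2.2.** *Let $k$ be irrational and $t=x_{j+1}-x_j$. Near an ordered real configuration in which only $x_j$ and $x_{j+1}$ coincide,*
$$\mathcal Z=t^{-2h}A+t^{k/2}B,$$
*where $A$ and $B$ are holomorphic and symmetric in $x_j,x_{j+1}$. Moreover:*

* *$A_\alpha=0$ unless $\{j,j+1\}\in\alpha$, in which case $A_\alpha=\mathcal Z_{\alpha/\{j,j+1\}}$ at $t=0$;*
* *$e_jA=nA$ and $e_jB=0$.*

*Proof.* The system (PDE) determines a holomorphic solution from finitely many Taylor coefficients. So the branches of $\mathcal Z_\alpha$ around $t=0$ span a finite-dimensional space. By (F2), they grow at most like a power of $1/|t|$ in each sector. Taking a logarithm of the monodromy matrix shows that $\mathcal Z_\alpha$ is a finite sum of terms $t^\rho(\log t)^l$ times holomorphic functions. The terms with $\rho$ in one class modulo $\mathbb Z$ sum to a solution.

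Consider a nonzero solution of this last kind. By the $j$-th equation, its part of lowest order in $t$ is annihilated by
$$\tfrac\kappa2\partial_t^2+2t^{-1}\partial_t-2ht^{-2}.$$
The indicial roots are $-2h$ and $k/2$, and their difference $2k-1$ is irrational. So the lowest part is a multiple of $t^{-2h}$ or of $t^{k/2}$, with no logarithm. In particular, such a solution is determined by its leading coefficient.

Both the monodromy and the exchange of $x_j,x_{j+1}$ preserve (PDE). Comparing leading coefficients shows that no logarithms occur and that $A$ and $B$ are symmetric. Since $k/2>-2h$, (ASY) identifies the leading coefficient of $A_\alpha$. This gives the claims about $A$.

Suppose $\{j,j+1\}\in\beta$. Substituting $u=x_j+tv$ on the corresponding contour shows that $\mathcal F_\beta$ is $t^{-2h}$ times a holomorphic function. Hence $\langle B,\beta\rangle=0$. It follows that $\langle e_jB,\beta'\rangle=\langle B,e_j\beta'\rangle=0$ for all $\beta'$. The form is nondegenerate by Lemma A.1, so $e_jB=0$. ∎

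### 2.3 Growth in the number of points

The integrand in (F2) has order $M^2$ factors. Bounding them one at a time would lose too much. We use Onsager's electrostatic inequality [Ons39] instead.

**Lemma 2.3.** *Fix $k_0\in(1/2,3/2)$. There is $C<\infty$ with the following property. Let $\Lambda\ge2M$, and let $x\in\mathfrak X_{2M}$ satisfy $|x_i|\le\Lambda$ and $x_{i+1}-x_i\ge1/\Lambda$. Let $\Theta_t$, $t\in[0,1]$, be orientation-preserving $\Lambda$-bi-Lipschitz homeomorphisms of $\mathbb C$, with $\Theta_0(\mathbb H)=\mathbb H$ and $|\Theta_t-\Theta_s|\le\Lambda|t-s|$. Then the continuation of $\mathcal Z_\alpha$ along $t\mapsto\Theta_t(x)$ satisfies, at $k=k_0$,*
$$|\mathcal Z_\alpha(\Theta_1(x))|\le\Lambda^{CM}.$$

*Proof.* We may assume that $\Lambda$ is large. Draw the links of $\beta$ over $x$ as disjoint rectangular arcs, with distinct heights in $\{1/M,\dots,1\}$. Let the Pochhammer contours follow these arcs closely. Their images under $\Theta_t$ have length at most $C\Lambda^2$. They stay at distance at least $d=c\Lambda^{-2}$ from one another and from the points $\Theta_t(x_i)$.

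For points $w_a$ at mutual distances at least $d$, spread each charge $q_a$ uniformly over the circle of radius $d/2$ around $w_a$. Since $\sum q_a=0$, the logarithmic energy of this signed measure is nonnegative. As $\sum q_a^2=6M$, this says that
$$\prod_{a<b}|w_a-w_b|^{q_aq_b}\le(2/d)^{3M}.$$

The integrand is the $(k/2)$-th power of this product times $e^{ik\phi}$, with $\phi$ real. The argument of each $w_b-w_a$ varies by at most $C\Lambda^4$ along the contours and the isotopy, so $|\phi|\le C\Lambda^6$. Hence the integral is at most $\Lambda^{CM}$ whenever $|k-k_0|\le3\Lambda^{-7}$.

Rationals with denominator at most $2M+1$ are at least $(\Lambda+1)^{-2}$ apart. So one of the circles $|k-k_0|=\Lambda^{-7}$ and $|k-k_0|=3\Lambda^{-7}$ stays at distance at least $\Lambda^{-7}$ from all of them. On that circle, the prefactor in (F2) is at most $\Lambda^{CM}$. The same is true of the entries of the inverse meander matrix, by Lemma A.1 applied with $\Lambda^8$. Thus $|\mathcal Z_\alpha|\le\Lambda^{CM}$ on the circle. Lemma 2.1 and the maximum principle give the bound at $k_0$. ∎

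## 3. The free fermion

Fix a welded polygon, now allowing $p,\hat p\ge0$. Fix also a link pattern $\gamma$, which we drop from the notation. Let $U\supset J$ be a convex domain, symmetric about $\mathbb R$, on which $g$ and $\hat g$ are univalent and omit the respective marked points.

### 3.1 Cancellation of monodromy: proof of Theorem 1.1

**Proposition 3.1.** *Each $\Phi_m$ extends to an antisymmetric meromorphic function on $U^{2m}$. Each $\omega_m$ extends to an antisymmetric holomorphic function on $U^{2m}$.*

*Proof.* First let $k$ be irrational. Extend gluing to a bilinear map by $\alpha*\beta=n^{\ell(\alpha,\beta)}\,\alpha\circ\beta$. Let $e$ be the Temperley–Lieb operator at the crossing points $x_j,x_{j+1}$. Then $(e\alpha)*\beta=\alpha*(e\beta)$, since both sides are the same diagram.

Apply Lemma 2.2 in both phases. The mixed terms vanish:
$$A*\hat B=n^{-1}(eA)*\hat B=n^{-1}A*(e\hat B)=0,$$
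and likewise $B*\hat A=0$. By (1.1), the two remaining terms have exponents $-2h-2\hat h=-1$ and $(k+\hat k)/2=1$.

The difference quotients of $g$ and $\hat g$ are symmetric, holomorphic and nonzero. Therefore $(x_{j+1}-x_j)\Phi_m$ is holomorphic and symmetric in $x_j,x_{j+1}$ near the collision. At the collision it equals $\Phi_{m-1}$ of the remaining variables. Indeed, the derivatives in (1.3) cancel the powers of the difference quotients, and the new loop cancels one factor $n^{-1}$.

Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. We have shown that $\Delta\Phi_m$ is invariant under each half-twist of two neighboring points. These half-twists generate the braid group of $U$. So $\Delta\Phi_m$ is single-valued and symmetric away from the diagonals. It extends holomorphically across an open subset of each diagonal. By the identity theorem for Laurent coefficients and Hartogs' theorem, it extends to all of $U^{2m}$. The residue formula also persists along the whole diagonal.

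Introduce anticommuting variables $\xi_1,\dots,\xi_{2m}$, and set
$$\Phi=\sum_S\Phi_{|S|/2}(x_S)\,\xi_S,\qquad\omega=\sum_S\omega_{|S|/2}(x_S)\,\xi_S .$$
Then (1.4) is equivalent to
$$\omega=\Phi\prod_{i<j}\Big(1-\frac{\xi_i\xi_j}{x_j-x_i}\Big). \tag{3.1}$$
The polar part of $\Phi$ along $x_i=x_j$ is $\xi_i\xi_j\Phi/(x_j-x_i)$, and the corresponding factor in (3.1) cancels it. Hence $\omega_m$ is holomorphic and antisymmetric.

For rational $k$, approximate by irrational values. By Lemma 2.1, the functions $\omega_m$ converge locally uniformly away from the diagonals. By Cauchy's formula on tori that avoid the diagonals, they converge locally uniformly on $U^{2m}$. ∎

*Proof of Theorem 1.1.* Take no marked points, $g=\hat g=\mathrm{id}$ and $U=\mathbb C$. By scaling covariance and (1.1), $\Phi_m$ is homogeneous of degree $-m$, and so is $\omega_m$. Since $\omega_m$ is entire, it vanishes for $m\ge1$. As $\omega_0=1$, equation (1.4) gives $\Phi_m=\mathrm{Pf}$. ∎

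### 3.2 A uniform bound

For $R>1$, let $E_R$ be the interior of the ellipse $\{(\zeta+\zeta^{-1})/2:|\zeta|=R\}$. For a finite set $D\subset\mathbb Z_{\ge0}$, write $\|D\|=\sum_{r\in D}r$.

**Proposition 3.2.** *There are $R>1$ and $C<\infty$ such that, for all $m\ge1$ and $|D|=2m$,*
$$\sup_{E_R^{2m}}|\omega_m|\le(2m)^{Cm},\qquad|\omega[D]|\le(2m)^{Cm}R^{-\|D\|}.$$
*The constants can be chosen locally uniformly in $\Omega$.*

*Proof.* Choose $1<R<R'$ with $\overline{E_{R'}}\subset U$. By isotopy extension, $g$ agrees near $\overline{E_{R'}}$ with a diffeomorphism $\tilde g$ of $\mathbb C$ that commutes with conjugation and is the identity outside a compact set. A small perturbation of $g$ is accommodated by a $C^1$-small perturbation of $\tilde g$, so the constants below are locally uniform.

For $z\in E_{R'}^{2m}$, let $d(z)$ be the minimum of $1$ and the numbers $|\operatorname{Re}(z_i-z_j)|$, $i\ne j$. Suppose $d(z)>0$. By antisymmetry, we may assume that the real parts increase.

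Choose $a:\mathbb R\to\mathbb R$ with $a(\operatorname{Re}z_j)=\operatorname{Im}z_j$ and $a(\tilde g^{-1}(y_i))=0$, bounded by $C$ and with Lipschitz constant at most $C/d(z)$. Apply Lemma 2.3 to the real configuration $(\tilde g^{-1}(y),\operatorname{Re}z)$, with
$$\Theta_t(w)=\tilde g\big(w+it\,a(\operatorname{Re}w)\big),\qquad\Lambda=Cm/d(z).$$
Do the same in the dense phase. In both phases the crossing points follow the same path $\operatorname{Re}z+it\operatorname{Im}z$, which stays in $E_{R'}^{2m}$.

The sum in (1.3) has at most $C^m$ terms, so $|\Phi_m(z)|\le(2m/d(z))^{Cm}$. Since $|\mathrm{Pf}(z_S)|\le(2m/d(z))^m$, equation (3.1) gives
$$|\omega_m(z)|\le(2m/d(z))^{Cm}. \tag{3.2}$$

It remains to remove $d(z)$. For $z\in E_R^{2m}$, let $z_j'$ be independent uniform points on circles of a small fixed radius around the $z_j$. A union bound gives $\mathbb P[d(z')\le s]\le Cm^2\sqrt s$. Hence $\mathbb E\log(1/d(z'))\le C\log(2m)$. As $\log|\omega_m|$ is plurisubharmonic, (3.2) yields
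$$\log|\omega_m(z)|\le\mathbb E\log|\omega_m(z')|\le Cm\log(2m).$$
The bound on $\omega[D]$ is Cauchy's estimate in the variables $\zeta_j$. ∎

## 4. The Pfaffian on a fine grid

This section does not involve $n$. Let $X=\{x_1<\dots<x_{2N}\}\subset J$, and let $b$ be the transposed inverse of the matrix $(1/(x_j-x_i))$. For $z,w\notin J$, set
$$u_i=u_i(w)=\sum_j\frac{b_{ij}}{w-x_j},\qquad\rho_X(z,w)=\sum_i\frac{u_i(w)}{z-x_i},\qquad G_X(z,w)=\frac1{w-z}-\rho_X(z,w).$$
The function $\rho_X$ is antisymmetric, and the definition of $b$ gives
$$\sum_{j\ne i}\frac{u_j}{x_i-x_j}=\frac1{w-x_i}. \tag{4.1}$$

### 4.1 A priori estimate

**Lemma 4.1.** *For $w$ in a compact subset of $\mathbb C\setminus J$, uniformly over all $X$,*
$$\|u(w)\|_{\ell^2}\le C,\qquad|\rho_X(z,w)|\le C+\frac C{\operatorname{dist}(z,J)}.$$

*Proof.* We square the fermion, as is customary for the Ising model [CS12]. By (4.1) and $\rho_X(w,w)=0$, the Laurent expansion of $G_X(\cdot,w)$ has no constant term at any of its poles. Comparing principal parts gives
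$$G_X(z,w)^2=\frac1{(z-w)^2}+\sum_j\frac{u_j^2}{(z-x_j)^2}.$$
Thus $|\rho_X(z,w)|\le2/|z-w|+\|u\|/\operatorname{dist}(z,J)$. Using the maximum principle near $z=w$, we obtain
$$|\rho_X(z,w)|\le C(1+\|u\|)\big(1+\operatorname{dist}(z,J)^{-1}\big). \tag{4.2}$$

Put $v_i=1/(2-x_i)\ge1/3$, so that $(v_i-v_j)/(x_i-x_j)=v_iv_j$. Multiply (4.1) by $2\bar u_iv_i$, sum over $i$, and take real parts. This gives
$$\sum_i|u_i|^2v_i^2=|\rho_X(2,w)|^2+2\operatorname{Re}\frac{\rho_X(\bar w,w)-\rho_X(2,w)}{\bar w-2},$$
where the quotient is a derivative if $w=2$. By (4.2) and Cauchy's estimate, the last term is at most $C(1+\|u\|)$.

For $w=2$ the first term on the right vanishes, so $\|u(2)\|\le C$. For general $w$, (4.2) then bounds $\rho_X(2,w)=-\rho_X(w,2)$. Hence $\|u(w)\|^2\le C(1+\|u(w)\|)$, and both claims follow. ∎

### 4.2 Identification of the limit

**Lemma 4.2.** *Along regular grids, $\rho_X(z,w)\to1/(w-z)-G(z,w)$ locally uniformly on $(\mathbb C\setminus J)^2$.*

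*Proof.* By Lemma 4.1, it suffices to identify a subsequential limit $\rho$. Fix $w$. Apply the Cauchy–Pompeiu formula to almost analytic extensions of test functions, and use the second bound of Lemma 4.1. This shows that $\sum_j u_j\delta_{x_j}$ converges to a distribution $\mu$ supported on $J$, whose Cauchy transform is $\rho(\cdot,w)$.

Let $f\in C_c^\infty(-1,1)$ and $Hf(x)=\mathrm{p.v.}\int f(x')(x-x')^{-1}dx'$. Write $x_i=\psi(s_i)$ and $t_i=\delta f(x_i)\psi'(s_i)$. We claim that, uniformly in $j$,
$$\sum_{i\ne j}\frac{t_i}{x_j-x_i}=Hf(x_j)+O(\delta). \tag{4.3}$$
Indeed, the functions
$$f_j(s)=f(\psi(s))\,\psi'(s)\,\frac{s_j-s}{\psi(s_j)-\psi(s)},$$
extended by zero, are bounded in $C^2(\mathbb R)$. After pairing the indices $j-l$ and $j+l$, the left side of (4.3) is a Riemann sum for
$$\int_0^1\frac{f_j(s_j-r)-f_j(s_j+r)}{r}\,dr=Hf(x_j).$$
The integrand is uniformly Lipschitz, which proves (4.3).

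Multiply (4.1) by $t_i$ and sum over $i$. The errors in (4.3) contribute at most $C\delta\sqrt N\|u\|=O(\sqrt\delta)$. Therefore
$$-\langle\mu,Hf\rangle=\int\frac{f(x)}{w-x}\,dx .$$
By the Plemelj formula, $G_*(z,w):=1/(w-z)-\rho(z,w)$ has opposite distributional boundary values on the two sides of $(-1,1)$. So $\sqrt{z^2-1}\,G_*(z,w)$ extends holomorphically across this interval.

Near $\pm1$, this function is bounded by $C|z\mp1|^{1/2}/|\operatorname{Im}z|$. Apply the sub-mean inequality to the logarithm of its modulus on the disc of radius $|z\mp1|/2$ around $z$. This improves the bound to $C|z\mp1|^{-1/2}$, so both singularities are removable. The function is also bounded at infinity, and its only pole is at $w$.

The function $\sqrt{z^2-1}\,G(z,w)$ has the same properties and the same residue. By Liouville's theorem, $\sqrt{z^2-1}\sqrt{w^2-1}\,(G_*-G)$ does not depend on $z$. It is antisymmetric in $(z,w)$, hence zero. ∎

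Set $K_X(r,s)=\sum_{i,j}b_{ij}T_r(x_i)T_s(x_j)$.

**Corollary 4.3.** *For each $R_1>1$, we have $|K_X(r,s)|\le CR_1^{r+s}$ uniformly over all $X$. Along regular grids,*
$$K_X(r,s)\longrightarrow\mathbb 1\{s=r+1\}-\mathbb 1\{r=s+1\}.$$

*Proof.* Let $z=(\zeta+\zeta^{-1})/2$ and $w=(\eta+\eta^{-1})/2$, with $|\zeta|,|\eta|>1$. Since $\sqrt{z^2-1}/(z-x)=\sum_{r\ge0}T_r(x)\zeta^{-r}$,
$$\sum_{r,s}K_X(r,s)\,\zeta^{-r}\eta^{-s}=\sqrt{z^2-1}\sqrt{w^2-1}\,\rho_X(z,w).$$
Lemma 4.1 gives the bound. By Lemma 4.2, the right side converges to
$$\frac{\zeta-\eta}{\zeta\eta-1}=\sum_{r\ge0}\big(\zeta^{-r}\eta^{-r-1}-\zeta^{-r-1}\eta^{-r}\big).\qquad∎$$

## 5. The scaling limit

### 5.1 Convergence and conformal invariance

**Proposition 5.1.** *For $p,\hat p\ge0$, the series in (1.5) converges absolutely, and $W_\gamma^X\to W_\gamma\in[0,\infty)$ along regular grids. Moreover, $\sup_XW^X_\gamma$ is locally bounded in $\Omega$, and $W_\gamma$ is continuous in $\Omega$.*

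*Proof.* The complementary minor identity for Pfaffians gives $\operatorname{sgn}(S)\mathrm{Pf}(x_{S^c})/\mathrm{Pf}(x)=\mathrm{Pf}(b|_S)$. By antisymmetry,
$$\omega_m^\gamma(x_S)=\sum_{|D|=2m}\omega^\gamma[D]\,\det\big(T_r(x_i)\big)_{r\in D,\,i\in S}.$$
Insert both into (1.4). The minor summation formula [IW95] states that
$$\sum_{|S|=|D|}\mathrm{Pf}(b|_S)\det\big(T_r(x_i)\big)_{r\in D,\,i\in S}=\mathrm{Pf}(K_X|_D).$$
We obtain the exact expansion
$$W^X_\gamma=\sum_{|D|\text{ even}}\omega^\gamma[D]\;\mathrm{Pf}(K_X|_D). \tag{5.1}$$
The first factor does not depend on $X$, and the second depends on neither $n$ nor $\Omega$.

Take $1<R_1<R$ and $\varrho=R_1/R$. By Proposition 3.2 and Corollary 4.3, the terms with $|D|=2m\ge2$ have total absolute value at most
$$(2m)^{Cm}\sum_{|D|=2m}\varrho^{\|D\|}\le(2m)^{Cm}\,\frac{\varrho^{m(2m-1)}}{\prod_{j\ge1}(1-\varrho^j)}. \tag{5.2}$$
This is summable in $m$, uniformly in $X$ and locally uniformly in $\Omega$.

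By Corollary 4.3, $\mathrm{Pf}(K_X|_D)$ tends to $1$ if $D$ is a disjoint union of consecutive pairs, and to $0$ otherwise. Dominated convergence gives the limit. Each $\omega^\gamma[D]$ is continuous in $\Omega$, hence so is $W_\gamma$. ∎

A Möbius map of either half-plane multiplies every $W^X_\gamma$ by the same positive factor, independent of $X$. For a reparametrization $\lambda$, equations (1.1) and (1.3) give
$$W^X_\gamma(g\circ\lambda,\hat g\circ\lambda)=W^{\lambda(X)}_\gamma(g,\hat g)\cdot\frac{\mathrm{Pf}(\lambda(X))\prod_j\lambda'(x_j)^{1/2}}{\mathrm{Pf}(X)}.$$
By Theorem 1.1, the last factor is $W^X_\emptyset(\lambda,\lambda)$. It therefore has a finite limit $c(\lambda)$. The grids $\lambda(X)$ are again regular, so $c(\lambda)c(\lambda^{-1})=1$ and
$$W_\gamma(g\circ\lambda,\hat g\circ\lambda)=c(\lambda)\,W_\gamma(g,\hat g),\qquad c(\lambda)>0. \tag{5.3}$$

### 5.2 Small windows: proof of Theorem 1.4

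**Lemma 5.2.** *Let $k\in(1/2,3/2)$. Let $\alpha$ be a link pattern on $(y,x_1,\dots,x_{2L})$ that links no two of the $x_i$, with all $y_l<0$. Then $\mathcal Z_\alpha(y,x)/\Delta(x)^{k/2}$ has a finite positive limit as $x\to0$.*

*Proof.* Call the quotient $F(x;y)$. At each collision of neighboring $x_i$, only the term $B$ of Lemma 2.2 occurs. The monodromy and approximation arguments of Proposition 3.1 therefore show that $F$ is symmetric in $x$ and jointly holomorphic near $x=0$. It is nonnegative for real $x$.

The function $\Delta^{k/2}$ solves (PDE) in the variables $x$ alone. So the equation at $x_i$ becomes
$$\partial_i^2F+k\sum_{j\ne i}\frac{\partial_iF-\partial_jF}{x_i-x_j}=\mathcal L_iF,$$
where $\mathcal L_i$ has regular coefficients and contains no $x$-derivatives.

Let $Q(x;y)$ be the first homogeneous term of the Taylor series in $x$ that is not identically zero, and let $d$ be its degree. Then $Q\ge0$ for real $x$. Summing the equations in lowest degree gives $\operatorname{div}(|\Delta|^{2k}\nabla Q)=0$. Integration against $e^{-|x|^2/2}$ yields
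$$d\int_{\mathbb R^{2L}} Q\,|\Delta|^{2k}e^{-|x|^2/2}\,dx=0 .$$
Thus $d=0$, so $F(0;\cdot)$ is not identically zero.

Now sum the equations at the points $y_l$ and set $x=0$. Translation invariance gives $\sum_i\partial_{x_i}F=-\sum_l\partial_{y_l}F$. So $F(0;\cdot)$ solves an elliptic equation in $y$ with smooth coefficients. It is positive by Harnack's inequality. ∎

*Proof of Theorem 1.4.* For Item 1, we may assume by scaling that the marked points lie to the left of $-1$. Let $\omega_m$ be the functions for $\Omega^1$. Those for $\Omega^\varepsilon$ are $\varepsilon^m\omega_m(\varepsilon z)$.

At least $2L$ crossing points are needed to realize $\gamma$, so $\Phi_m=\omega_m=0$ for $m<L$. For $m=L$, exactly one pair $(\alpha,\beta)$ realizes $\gamma$, and neither pattern links two crossing points. By Lemma 5.2 and (1.1),
$$\omega_L(z)=n^{-L}\mathcal Z_\alpha(y,z)\hat{\mathcal Z}_\beta(\hat y,z)=\Delta(z)\big(c_0+O(|z|)\big),\qquad c_0>0 .$$
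Since $T_r$ has leading coefficient $2^r$, the set $D=\{0,\dots,2L-1\}$ contributes
$$2^{-L(2L-1)}c_0\,\varepsilon^{2L^2}(1+o(1))$$
to (1.5). By Proposition 3.2, a set of size $2m\ge2$ contributes at most $(2m)^{Cm}\varepsilon^m(C\varepsilon)^{\|D\|}$. As in (5.2), all the other sets together contribute $O(\varepsilon^{2L^2+1})$. This proves Item 1.

For Item 2, we use the four-point formula of [FLPW, Proposition C.4]. For the nested pattern $\alpha$, it gives, as $x\to0$,
$$\mathcal Z_\alpha(y,x)\sim\frac{\big((y_2-y_1)(x_2-x_1)\big)^{k/2}(y_1y_2)^{1-2k}}{\Upsilon(k)},\qquad \Upsilon(k)={}_2F_1(k,1-k;2k;1)=\frac{\Gamma(2k)\Gamma(2k-1)}{\Gamma(k)\Gamma(3k-1)} .$$
So the crossing pattern has $c_0=(y_2-y_1)/\big(n\Upsilon(k)\Upsilon(\hat k)y_1^2y_2^2\big)$. The other pattern has $W_\gamma\to1/(y_2-y_1)$. Their weights in (1.6) are $n$ and $n^2$, respectively. The crossing probability is therefore asymptotic to
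$$\frac{(1/y_1-1/y_2)^2\,\varepsilon^2}{2n^2\,\Upsilon(k)\Upsilon(2-k)} .$$
Euler's reflection formula gives
$$n^2\,\Upsilon(k)\Upsilon(2-k)=\frac{4(2k-1)(3-2k)(n^2-1)}{3(3k-2)(4-3k)},$$
and substituting $k=4/\kappa$ proves Item 2.

In Item 3, $\sigma$ glues the two sides at the marked points as well. By Theorem 1.1 and the Schur complement formula,
$$\sum_\gamma n^{\ell(\gamma,\sigma)}W^X_\gamma=n^p\,\frac{\mathrm{Pf}(y,X)}{\mathrm{Pf}(X)}=n^p\,\mathrm{Pf}\big(G_X(y_i,y_j)\big).$$
Lemma 4.2 concludes the proof. ∎

### 5.3 Positivity and convergence of curves: finishing the proof of Theorem 1.3

Let $V$ be as in Item 3 of Theorem 1.3, and let $\tau$ be any stopping time no later than the exit time from $V$. Fix $\alpha$ and consider the curve from $y_i$, stopped at $\tau$. By (F3) and Girsanov's theorem, its density with respect to chordal $\mathrm{SLE}_\kappa$ is
$$\prod_{j\ne i}\varphi_\tau'(y_j)^h\prod_{x\in X}\varphi_\tau'(g(x))^h\;\frac{\mathcal Z_\alpha\big(\varphi_\tau(y),\varphi_\tau(g(X))\big)}{\mathcal Z_\alpha(y,g(X))}. \tag{5.4}$$
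Take expectations and sum over $\alpha\circ\beta=\gamma$ with the weights in (1.3). This gives
$$W^X_\gamma(\Omega)=\mathbb E\Big[\prod_{j\ne i}\varphi_\tau'(y_j)^h\,W^X_\gamma(\Omega_\tau)\Big]. \tag{5.5}$$
The welded polygons $\Omega_\tau$ lie in a compact family. By Proposition 5.1 and bounded convergence, (5.5) also holds for $W_\gamma$.

**Proposition 5.3.** *If $p,\hat p\ge1$, then $W_\gamma(\Omega)>0$ for every $\gamma$.*

*Proof.* Suppose $W_\gamma(\Omega)=0$. We propagate this zero to a polygon with a small window.

*Step 1: slits.* By (5.5), $W_\gamma(\Omega_\tau)=0$ almost surely. Take a simple slit in $\mathbb H$ starting at $y_i$, and let $V$ be a small filled neighborhood of it. With positive probability, the Brownian driving function is uniformly close to that of the slit. Continuity of the Loewner flow and of $W_\gamma$ shows that $W_\gamma$ still vanishes after the slit is removed and its tip is marked. This can be iterated, on both sides of the wall.

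*Step 2: a symmetric polygon.* Let $U$ be a small ellipse as in Section 3, with $g$ and $\hat g$ univalent near $\overline U$ and omitting the marked points there. Fix $x_*\in U\cap(1,\infty)$. After Möbius maps, we may assume that $g(x_*)=\hat g(x_*)=\infty$. Then $g(U\cap\mathbb H)$ is the complement of a bounded hull. This hull is bounded by the arc $\Sigma=g(\partial U\cap\mathbb H)$ and a real interval containing all the $y_i$.

Choose any $2p$ points of $\Sigma$, in order. Join the $y_i$ to them by disjoint slits inside the hull, whose union passes within distance $s$ of every point of $\Sigma$. As $s\to0$, the slit domains converge to $g(U\cap\mathbb H)$ in the Carathéodory sense. Their uniformizing maps converge near $g(J)$ by reflection. The images of the tips converge by the Beurling estimate.

Do the same on the dense side. Let $\chi:U\cap\mathbb H\to\mathbb H$ be conformal with $\chi(x_*)=\infty$. By Step 1 and continuity,
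$$W_\gamma(\chi,\chi,y',\hat y')=0$$
for all ordered marked points $y',\hat y'$ in the interval $I=\chi(\partial U\cap\mathbb H)$.

*Step 3: a small window.* Fix negative marked points and consider $\Omega^\varepsilon$. Apply the Möbius map that sends $[-\varepsilon,\varepsilon]$ onto $\chi(J)$ and sends $\infty$ to a fixed point of $I$. For small $\varepsilon$, it sends all the marked points into $I$. By Step 2 and (5.3), $W_\gamma(\Omega^\varepsilon)=0$. This contradicts Item 1 of Theorem 1.4. ∎

*Proof of Theorem 1.3.* Item 1 follows from Propositions 5.1 and 5.3. Item 2 follows from Möbius covariance and (5.3), since the common factors cancel in (1.6).

For Item 3, average (5.4) over $(\alpha,\beta)$ under $\mathbb P^X_\sigma$. This gives the stated density with $W^X$ in place of $W$. By Propositions 5.1 and 5.3, these densities converge pointwise and are eventually uniformly bounded. Hence they converge in $L^1$. ∎

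## Appendix A. The inverse of the meander matrix

Let $d_0=1$, $d_1=n$ and $d_{j+1}=nd_j-d_{j-1}$. For $n=-2\cos\pi k$,
$$d_j=(-1)^j\,\frac{\sin((j+1)\pi k)}{\sin\pi k}.$$
The following is a quantitative form of the standard orthogonalization of Temperley–Lieb modules [DGG97, RS14].

**Lemma A.1.** *Let $n\in\mathbb C$ and $\Lambda\ge2M\ge2$. Suppose that $\Lambda^{-1}\le|d_j|\le\Lambda$ for $j\le2M$. Then the meander matrix on $\mathrm{LP}_M$ is invertible, and the entries of its inverse are at most $\Lambda^{22M}$ in modulus.*

*Proof.* Let $V_{m,s}$ be spanned by the planar link diagrams on $m$ points with $s$ unpaired points, called defects, none of which lies under a link. Define $\langle a,a'\rangle$ by gluing. Its value is $n^{\#\text{loops}}$ if every defect of $a$ is joined to a defect of $a'$, and zero otherwise. The Gram matrix of $V_{2M,0}$ is the meander matrix.

The diagrams whose last point is a defect span an isometric copy of $V_{m-1,s-1}$. Given a diagram $v\in V_{m-1,s+1}$, append a defect on the right to get $v^+$. For $1\le j\le s+1$, let $v_j\in V_{m,s}$ be obtained by linking the defects $j$ and $j+1$ of $v^+$. The $v_{s+1}$ are exactly the remaining basis diagrams of $V_{m,s}$. Replace them by
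$$\tilde v=\sum_{j=1}^{s+1}c_jv_j,\qquad c_j=(-1)^{s+1-j}\,d_{j-1}/d_s .$$

Glue a diagram $a\in V_{m,s}$ to $v^+$. If two defects of $a$ are joined, then $\langle\tilde v,a\rangle=0$. Otherwise exactly two consecutive defects $i,i+1$ of $v^+$ are joined. If $l$ loops are formed, then
$$\langle\tilde v,a\rangle=n^l(c_{i-1}+nc_i+c_{i+1}),\qquad c_0=c_{s+2}=0 .$$
This vanishes for $i\le s$, and it equals $n^ld_{s+1}/d_s$ for $i=s+1$. The latter case occurs exactly when $a=v'_{s+1}$ and the defects of $v$ and $v'$ match, so that $n^l=\langle v,v'\rangle$.

In the new basis, the Gram matrix is thus the direct sum of that of $V_{m-1,s-1}$ and $d_{s+1}/d_s$ times that of $V_{m-1,s+1}$. Each column of the change of basis has $\ell^1$ norm at most $2\Lambda^3$.

Let $I_m$ be the maximum over $s$ of the sum of the moduli of the entries of the inverse Gram matrix of $V_{m,s}$. Then $I_0=1$ and
$$I_m\le4\Lambda^6(1+\Lambda^2)\,I_{m-1}\le\Lambda^{11}I_{m-1}.$$
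Hence $I_{2M}\le\Lambda^{22M}$. ∎
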